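\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Zbb}{{\mathbb Z}}
\newcommand{\Qbb}{{\mathbb Q}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
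\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\title{First order deformations of quasi-regular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the $G$-module $H^1(X,T_X)$ for every quasi-regular spherical
$G$-variety $X$, in terms of its colored fan and its spherical roots. There is
no restriction on the group, the rank or the Picard number, so the result covers
all smooth projective toroidal or horospherical varieties. The proof rests on a
closed formula for the first cohomology group of a line bundle on a complete
spherical variety.

As an application, we show that a Fano quasi-regular variety is locally rigid
whenever $G$ is simply laced, and we characterise the locally rigid smooth
projective horospherical varieties.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $X$ be a smooth complex projective variety. Its first order deformations
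form the space $H^1(X,T_X)$, and $X$ is locally rigid when this space is zero.
This is so for flag varieties, by a theorem of R.~Bott. One would like to know
for which spherical varieties it remains true, and what the space is when it
does not vanish.

Let $G$ be a connected reductive group, with Borel subgroup $B$, and let $X$ be
a smooth projective spherical $G$-variety. We write $\partial X$ for the
complement of the open orbit. One calls $X$ \emph{regular} if no color contains
a $G$-orbit. F.~Bien and M.~Brion \cite{BB96} proved that Fano regular varieties
are locally rigid. B.~Pasquier and N.~Perrin \cite{PP10} introduced a wider
class: $X$ is \emph{quasi-regular} if the irreducible components of $\partial X$
are smooth, of rank one less than $X$, and if every $G$-orbit closure is an
intersection of such components. This class contains the regular varieties, and
all smooth projective spherical varieties which are horospherical or of rank
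one. Building on \cite{BB96} and \cite{Kn94}, they obtained the following.

\begin{teo}[Pasquier--Perrin]\label{PP}
On a quasi-regular variety $X$, the sheaf $S_X$ of vector fields tangent to
$\partial X$ has no higher cohomology.
\end{teo}

The deformations of $X$ are thus governed by the normal bundles of the boundary
components. In rank one these components are flag varieties and Bott's theorem
applies. In this way it was found in \cite{PP10} that a horospherical
$G_2$-variety $X^5$ of Picard number one deforms to an orthogonal grassmannian.
At the other extreme, N.~Ilten \cite{Il11} computed $H^1(X,T_X)$ for toric
varieties by counting the connected components of certain graphs.

In this paper we compute $H^1(X,T_X)$ for all quasi-regular varieties. Let $S$
be the set of simple roots and $S^p\subset S$ the set of those which move no
color. Let $M$ be the weight lattice of $X$, let $\Sigma\subset M$ be the set of
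spherical roots, and let $\rho(D)\in N=\Hom(M,\Zbb)$ be the vector attached to a
color $D$. These notions are recalled in Section \ref{spherical}. For a weight
$\chi$ and $\alpha\in S$ we put
$$s_\alpha\cdot\chi=\chi-(\scal{\chi,\alpha^\vee}+1)\alpha .$$
Each component $Z$ of $\partial X$ corresponds to a ray of the colored fan,
whose primitive generator we denote by $\rho(Z)$. We also attach to $Z$ a weight
$\theta_Z$. If $Z$ is a divisor, then $\theta_Z=0$. Otherwise $Z$ lies in a
unique color, which is moved by a unique simple root $\alpha_Z$, and $\theta_Z$
is the highest root of the connected component of $S^p\cup\{\alpha_Z\}$
containing $\alpha_Z$. Set
$$\Lambda_Z=\theta_Z+\{m\in M\mid\scal{\rho(Z),m}=-1\},\qquad
\Sigma_Z=\{\sigma\in\Sigma\mid\scal{\rho(Z),\sigma}=0\}.$$
Let $\cA_Z$ consist of the other components of $\partial X$ which meet $Z$, and
of the colors moved by a root of $S\cap\Sigma_Z$. For $\lambda\in\Lambda_Z$ put
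$$\cP_Z(\lambda)=\{A\in\cA_Z\mid\scal{\rho(A),\lambda-\theta_Z}<0\}.$$

\begin{defi}\label{ab}
Let $\chi$ be a dominant weight.

(i) If $\chi\in\Lambda_Z$, let $\Gamma_Z(\chi)$ be the graph with vertex set
$\cP_Z(\chi)$ and the following edges:
\begin{itemize}
\item[(E1)] two boundary components $Z'$, $Z''$ are joined if
$Z\cap Z'\cap Z''\neq\emptyset$;
\item[(E2)] for each $\beta\in S\cap\Sigma_Z$ moving a color of $\cP_Z(\chi)$,
any two elements of $\cP_Z(s_\beta\cdot\chi)$ are joined (we shall see that they
are vertices).
\end{itemize}
Let $a_Z(\chi)$ be the number of connected components of $\Gamma_Z(\chi)$ minus
one. Put $a_Z(\chi)=0$ if the graph is empty or if $\chi\notin\Lambda_Z$.

(ii) Let $b_Z(\chi)$ be the number of $\alpha\in S$ such that
$\scal{\sigma,\alpha^\vee}\leq0$ for all $\sigma\in\Sigma_Z$,
$s_\alpha\cdot\chi\in\Lambda_Z$ and $\cP_Z(s_\alpha\cdot\chi)=\emptyset$.
\end{defi}

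Boundary components meet if and only if their rays span a cone of the fan, so
these numbers are purely combinatorial. Writing $V(\chi)$ for the simple module
of highest weight $\chi$, we can now state our main result.

\begin{teo}\label{main}
For every quasi-regular variety $X$ there is an isomorphism of $G$-modules
$$H^1(X,T_X)\simeq\bigoplus_Z\bigoplus_\chi
V(\chi)^{\oplus(a_Z(\chi)+b_Z(\chi))},$$
where $Z$ runs over the components of $\partial X$ and $\chi$ over the dominant
weights.
\end{teo}

The numbers $a_Z$ extend those of Ilten, and the numbers $b_Z$ account for
$X^5$. The edges (E2) and the condition involving $\Sigma_Z$ in (ii) are seen in
neither of these cases.

For Fano varieties the formula shows that all deformations come from a multiple
edge of the Dynkin diagram. This extends the rigidity theorem of Bien and Brion,
which is the case where all $\theta_Z$ are zero.

\begin{teo}\label{fano}
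Let $X$ be a Fano quasi-regular variety. Then all $a_Z(\chi)$ are zero, and each
root $\alpha$ counted by $b_Z(\chi)$ satisfies
$\scal{\theta_Z,\alpha^\vee}\leq-2$. In particular, if $G$ is simply laced, then
$H^i(X,T_X)=0$ for all $i\geq1$ and $X$ is locally rigid.
\end{teo}

When $X$ is Fano or horospherical, the vanishing of all $a_Z$ and $b_Z$ is also
necessary for local rigidity (Proposition \ref{actual}). We do not know whether
this holds in general, and we do not treat the smooth spherical varieties which
are not quasi-regular.

The main step is a formula for $H^1$ of an arbitrary line bundle on a regular
variety (Theorem \ref{line}). Formulas for the cohomology of line bundles are
available for flag varieties, toric varieties \cite{De70}, group completions
\cite{Ka03}, wonderful varieties of minimal rank \cite{Tc07} and horospherical
varieties \cite{DC18}; see also \cite{Br90} for general vanishing theorems. As
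in \cite{Ke78} and \cite{Tc07}, we let the Lie algebra of $G$ act on polar parts
along $B$-stable divisors. We combine this with a description of the orbits of
codimension two in the spectrum of the total coordinate ring. No classification
of spherical varieties is used.

\section{Cohomology of the tangent bundle}

This section contains the proof of Theorem \ref{main}. After some preliminaries,
we compute $H^1$ of line bundles on regular varieties, and then reduce the
normal bundles of the boundary components to that case.

\subsection{Spherical varieties}\label{spherical}

Passing to a finite cover, we assume that $G$ is the product of a torus and a
simply connected semisimple group. Every line bundle can then be linearised. Let
$T\subset B$ be a maximal torus and $U\subset B$ the unipotent radical. For
$\alpha\in S$, let $P_\alpha$ be the minimal parabolic subgroup and $F_\alpha$ a
root vector of weight $-\alpha$. An \emph{eigensection} of weight $\lambda$ of a
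$G$-linearised vector bundle is a non-zero rational section $u$ such that
$b\cdot u=\lambda(b)u$ for all $b\in B$. The following facts can be found in
\cite{Kn91}, \cite{Lu97}, \cite{Lu01} and \cite{Ti11}.

Let $X$ be a smooth projective spherical variety. Its open $B$-orbit $X^0$ is
affine. The components of $X\setminus X^0$ are the $G$-stable prime divisors and
the \emph{colors}. The weights of the eigenfunctions form the lattice $M$, and
the eigenfunction $f_m$ of weight $m$ is unique up to a scalar. A $B$-stable
prime divisor $D$ defines $\rho(D)\in N$ by $\scal{\rho(D),m}=\ord_Df_m$. We
write $x_D$ for the canonical section of $\cO(D)$. The $G$-invariant valuations
form the cone
$$\cV=\{v\in N_\Qbb\mid\scal{v,\sigma}\leq0\ \text{for all}\ \sigma\in\Sigma\},$$
the spherical roots $\sigma$ being primitive in $M$ and linearly independent.

Let $\cD(\alpha)$ be the set of colors \emph{moved} by $\alpha\in S$, that is,
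not stable under $P_\alpha$. It is empty exactly when $\alpha\in S^p$. If
$\alpha\in\Sigma$, it has two elements, said to be \emph{of type $a$}. A color
$D$ of type $a$ is moved by $\alpha$ if and only if $\alpha\in\Sigma$ and
$\scal{\rho(D),\alpha}=1$. If $\alpha\notin S^p\cup\Sigma$, then $\cD(\alpha)$
has a single element $D_\alpha$. For an eigensection $u$ of weight $\lambda$ of
a line bundle, one has
\begin{equation}\label{weight}
\scal{\lambda,\alpha^\vee}=\epsilon_\alpha\sum_{D\in\cD(\alpha)}\ord_Du,
\end{equation}
where $\epsilon_\alpha=2$ if $2\alpha\in\Sigma$ and $\epsilon_\alpha=1$
otherwise. In particular $\epsilon_\alpha\rho(D_\alpha)=\alpha^\vee|_M$.

We shall use the local structure theorem \cite{BLV86}. If $X_0$ is the
complement of a union of colors, and if $P=P^uL$ is the Levi decomposition of
its stabiliser, then $X_0\simeq P^u\times W$ for a spherical $L$-variety $W$.
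When $X$ is regular and all colors are removed, $L$ has simple roots $S^p$, the
group $[L,L]$ acts trivially on $W$, and $W$ is a smooth toric variety whose fan
has support $\cV$.

\begin{lem}\label{operator}
Let $u$ be a non-zero rational section of a $G$-linearised vector bundle on $X$,
and let $\alpha\in S$.

(i) If $D\in\cD(\alpha)$ and $\ord_Du\neq0$, then
$\ord_D(F_\alpha u)=\ord_Du-1$.

(ii) Assume that $u$ is an eigensection of weight $\lambda$, with
$n=\scal{\lambda,\alpha^\vee}\geq0$. If $u$ has a pole along a color of
$\cD(\alpha)$, then $F_\alpha^{n+1}u$ is an eigensection of weight
$s_\alpha\cdot\lambda$. Otherwise $F_\alpha^{n+1}u=0$.
\end{lem}

\begin{proof}
The vector field $F_\alpha$ is not tangent to $D$, which gives (i). The usual
$\mathfrak{sl}_2$-computation shows that $F_\alpha^{n+1}u$ is $U$-invariant. It
is non-zero in the first case, by (i). In the second case $u$ is regular on
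$P_\alpha X^0$, so it generates a finite dimensional $P_\alpha$-module.
\end{proof}

\begin{lem}\label{lattice}
Assume that $X$ is regular. Let $D$ be a $G$-stable prime divisor or a color of
type $a$. Then $\rho(D)$ is primitive, and the weights of the eigenfunctions on
$D$ form the lattice $M\cap\rho(D)^\perp$.
\end{lem}

\begin{proof}
For $G$-stable divisors this follows from the local structure theorem. Let
$D\in\cD(\alpha)$ with $\alpha\in\Sigma$, and let $M(D)$ be the weight lattice
of $D$. Since $\scal{\rho(D),\alpha}=1$, we have
$M=\Zbb\alpha\oplus(M\cap\rho(D)^\perp)$. The second summand lies in $M(D)$, by
restriction of functions. It remains to see that $M(D)\subset M$ and
$M(D)\cap\Zbb\alpha=0$.

Let $H$ be the stabiliser in $P_\alpha$ of a general point of $D$. It has three
orbits in $P_\alpha/B=\Pbb^1$ and fixes the base point. Thus $H\subset B$, and
$H$ acts on $\Pbb^1$ through a one-dimensional torus, by the character $\alpha$.
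The lattice $M(D)$ consists of the characters of $B$ trivial on $H$, so it meets
$\Zbb\alpha$ trivially. The stabiliser in $B$ of a point of $X^0$ is conjugate
under $P_\alpha$ to $H\cap H'$, where $H'$ is the kernel of the action of
$P_\alpha$ on $\Pbb^1$. The characters of $H'$ are invariant under the connected
group $P_\alpha$, hence $M(D)\subset M$.
\end{proof}

Finally we recall a standard consequence of the vanishing of local cohomology
below the depth.

\begin{lem}\label{hartogs}
Let $\cL$ be a line bundle on a Cohen--Macaulay variety $Y$, and let
$C\subset Y$ be closed of codimension at least two. The restriction
$H^1(Y,\cL)\to H^1(Y\setminus C,\cL)$ is injective. Its image consists of the
classes which map to zero in $H^2_\xi(\cL)$, for the generic point $\xi$ of each
component of $C$ of codimension two.
\end{lem}

\subsection{Line bundles on regular varieties}

Until the end of Section \ref{construction}, $Y$ is a regular variety, $\cL$ is
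a $G$-linearised line bundle on $Y$, and $M$, $\Sigma$, $S^p$ refer to $Y$. The
weights of the eigensections of $\cL$ form a coset $\Lambda$ of $M$. We choose
an eigensection $f_\lambda$ for each $\lambda\in\Lambda$, and put $f_\lambda=0$
for $\lambda\notin\Lambda$. Let $\cA(Y)$ be the set of $G$-stable prime divisors
and colors of type $a$. Let $\cP(\lambda)$ be the set of those $D\in\cA(Y)$
along which $f_\lambda$ has a pole.

We fix a dominant weight $\chi$ and write $n_\alpha=\scal{\chi,\alpha^\vee}$. By
\eqref{weight}, all poles of $f_\chi$ belong to $\cP(\chi)$. Call $\beta\in S$
\emph{active} if it moves a color of $\cP(\chi)$; such a root lies in $\Sigma$.
Lemma \ref{operator} gives
\begin{equation}\label{singular}
F_\beta^{n_\beta+1}f_\chi=k_\beta f_{s_\beta\cdot\chi},\qquad
\text{with $k_\beta\neq0$ if $\beta$ is active and $k_\beta=0$ otherwise.}
\end{equation}
In particular $\cP(s_\beta\cdot\chi)\subset\cP(\chi)$ for active $\beta$.

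Let $\Gamma(\chi)$ be the graph on $\cP(\chi)$ in which we join two $G$-stable
divisors when they meet, and any two elements of $\cP(s_\beta\cdot\chi)$ when
$\beta$ is active. Let $a(\chi)$ be the dimension of the space of locally
constant functions on $\Gamma(\chi)$, modulo the constants.

Call $\alpha\in S$ \emph{admissible} if $\scal{\sigma,\alpha^\vee}\leq0$ for all
$\sigma\in\Sigma$, that is, if $\alpha^\vee|_M\in\cV$. Then neither $\alpha$ nor
$2\alpha$ is in $\Sigma$. Let $S(\chi)$ be the set of admissible $\alpha$ such
that $s_\alpha\cdot\chi\in\Lambda$ and $\cP(s_\alpha\cdot\chi)=\emptyset$, and
let $b(\chi)$ be its cardinality.

\begin{teo}\label{line}
The multiplicity of $V(\chi)$ in $H^1(Y,\cL)$ is $a(\chi)+b(\chi)$.
\end{teo}

\begin{rem}
A complete spherical variety has rational singularities and is birationally
dominated by a regular variety. The theorem therefore computes $H^1$ of any line
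bundle on any complete spherical variety.
\end{rem}

\subsection{The upper bound}

We use the total coordinate ring $R$ of $Y$, see \cite{Br07}. The variety
$\widehat Y=\operatorname{Spec}R$ is affine and spherical under the product
$\widehat G$ of $G$ and the torus dual to $\operatorname{Pic}Y$. In particular
it is Cohen--Macaulay. It contains the universal torsor $Y^\sharp$ of $Y$ as an
open subset whose complement has codimension at least two. The algebra $R^U$ is
the polynomial ring in the $x_D$, where $D$ runs over the $B$-stable prime
divisors of $Y$.

\begin{lem}\label{codim2}
Assume that $x_D$ vanishes on a $\widehat G$-orbit of codimension two in
$\widehat Y$. Then either $D\in\cA(Y)$, or $D=D_\alpha$ with $\alpha$
admissible.
\end{lem}

\begin{proof}
Let $C$ be the closure of the orbit, and let $J$ be the set of $D'$ such that
$x_{D'}$ vanishes on $C$. Then $\Cbb[C]^U$ is the polynomial ring in the
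$x_{D'}$ with $D'\notin J$. By \eqref{weight}, the simple roots orthogonal to
all its weights are those with $\cD(\alpha)\subset J$. Let $P_J$ be the
corresponding parabolic subgroup of $G$. The dimension of the affine spherical
variety $C$ is the sum of its rank and of $\dim G/P_J$, and similarly for
$\widehat Y$. Hence
$$2=|J|+\dim P_J/P_\emptyset .$$
If $D\notin\cA(Y)$, then $D=D_\alpha$ for some $\alpha$, and
$P_J\neq P_\emptyset$. This forces $J=\{D\}$. An invariant valuation centred on
$C$ is then positive on $x_D$ and zero on the other $x_{D'}$. On the
eigenfunctions of $Y$ it is therefore a positive multiple of $\rho(D)$. Thus
$\rho(D)\in\cV$, and $\alpha$ is admissible.
\end{proof}

\begin{prop}\label{upper}
The multiplicity of $V(\chi)$ in $H^1(Y,\cL)$ is at most $a(\chi)+b(\chi)$.
\end{prop}

\begin{proof}
Put $H=\Hom_G(V(\chi),H^1(Y,\cL))$. The evaluation map defines an extension of
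$G$-linearised bundles
$$0\lra\cL\lra\cE\lra H\otimes V(\chi)\otimes\cO_Y\lra0 .$$
Let $v\in V(\chi)$ be a highest weight vector. We first lift $h\otimes v$, for
$h\in H$, to a section $u_h$ of $\cE$ over $Y^0$ on which $B$ acts by $\chi$.
Choose $y\in Y^0$ in the toric slice $W$. Its stabiliser $B_y$ is generated by
$T_y$ and the root subgroups of the $\alpha\in S^p$. For these roots,
$\alpha^\vee$ is a cocharacter of $T_y$ acting trivially on the fibre $\cL_y$.
Lift $h\otimes v$ to a $T_y$-eigenvector in $\cE_y$, linearly in $h$. A root
vector of weight $\alpha\in S^p$ sends this lift to a vector of $\cL_y$ of
$\alpha^\vee$-weight $n_\alpha+2\neq0$, that is, to zero. So $B_y$ acts on the
lift by $\chi$, and translating by $B$ gives $u=u_h$.

Let $D\in\cA(Y)$, and suppose that $u$ has a pole of order $k>0$ along $D$. Its
leading coefficient is an eigensection of $\cL(kD)|_D$ of weight $\chi$. As
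$\rho(D)$ is primitive, some $f_\lambda$ also has a pole of order $k$. Dividing
the leading coefficients, we get $\chi-\lambda\in M\cap\rho(D)^\perp$ by Lemma
\ref{lattice}. So $\chi\in\Lambda$ and $k=-\ord_Df_\chi$. Subtracting a multiple
of $f_\chi$ lowers the order of the pole, and by the same argument removes it.
Hence $u$ has no pole along $\cA(Y)\setminus\cP(\chi)$, and for each
$D\in\cP(\chi)$ there is a unique scalar $c_D$ such that $u-c_Df_\chi$ is
regular along $D$.

\emph{The function $D\mapsto c_D$ is locally constant on $\Gamma(\chi)$.}
Let $D,D'\in\cP(\chi)$ be $G$-stable divisors which meet. No other $B$-stable
divisor passes through a general point of $D\cap D'$. Near such a point, take
equations $z,z'$ of $D,D'$, so that $f_\chi$ is a unit times $z^{-k}z'^{-k'}$
with $k,k'>0$. Then $(c_D-c_{D'})f_\chi=(u-c_{D'}f_\chi)-(u-c_Df_\chi)$ is the
sum of a section with poles only along $D$ and a section with poles only along
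$D'$. This forces $c_D=c_{D'}$.

For $\alpha\in S$, the section $g_\alpha=F_\alpha^{n_\alpha+1}u$ maps to zero in
$H\otimes V(\chi)\otimes\cO_Y$. It is thus a multiple of
$f_{s_\alpha\cdot\chi}$. By \eqref{singular}, the section
$g_\alpha-c_Dk_\alpha f_{s_\alpha\cdot\chi}$ is regular along each
$D\in\cP(\chi)$. If $\alpha$ is active, this section must vanish for every
$D\in\cP(s_\alpha\cdot\chi)$, so $c_D$ is the same for all these $D$. This
proves our claim.

If $\alpha$ is admissible, then $k_\alpha=0$, so $g_\alpha$ has no pole along
$\cA(Y)$. Hence $g_\alpha=0$ unless $\alpha\in S(\chi)$. We obtain a linear map
$$h\longmapsto\big((c_D)\ \text{modulo constants},\
(g_\alpha)_{\alpha\in S(\chi)}\big)$$
from $H$ to a space of dimension $a(\chi)+b(\chi)$.

Let $h$ be in its kernel. After subtracting a multiple of $f_\chi$, which does
not change $g_\alpha$ for admissible $\alpha$, the section $u$ has no pole along
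$\cA(Y)$. By Lemma \ref{operator}, it has no pole along the colors $D_\alpha$
with $\alpha$ admissible. The class $h(v)\in H^1(Y,\cL)$ therefore vanishes on
the complement of the remaining colors. Regard $H^1(Y,\cL)$ as a direct summand
of $H^1(Y^\sharp,\cO)$. By Lemma \ref{codim2}, the class $h(v)$ vanishes near
the generic point of each component of codimension two of
$\widehat Y\setminus Y^\sharp$. By Lemma \ref{hartogs} it extends to the affine
variety $\widehat Y$. So $h(v)=0$ and $h=0$.
\end{proof}

\subsection{Construction of cohomology classes}\label{construction}

Let $Y^1$ be the union of the $B$-orbits of codimension at most one. For a
$B$-stable prime divisor $D$, let $Q_D$ be the space of polar parts of $\cL$
along the open $B$-orbit of $D$. We write $\pp_D(f)\in Q_D$ for the polar part
of $f$. Since $Y^0$ is affine, we have an exact sequence
\begin{equation}\label{cousin}
0\lra H^0(Y,\cL)\lra H^0(Y^0,\cL)\stackrel{\pp}{\lra}\bigoplus_DQ_D
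\lra H^1(Y^1,\cL)\lra0,
\end{equation}
compatible with the actions of $B$ and of the Lie algebra of $G$.

\begin{lem}\label{bott}
Let $\alpha\in S(\chi)$. Then $\alpha\notin S^p$, no other simple root moves
$D=D_\alpha$, and there is a $B$-eigenvector $\eta_\alpha\in Q_D$ of weight
$\chi$ such that
$$F_\alpha^{n_\alpha+1}\eta_\alpha\in\Cbb\pp(f_{s_\alpha\cdot\chi})
\qquad\text{and}\qquad
F_\beta^{n_\beta+1}\eta_\alpha=0\quad\text{for }\beta\neq\alpha .$$
\end{lem}

\begin{proof}
Write $n=n_\alpha$ and $f=f_{s_\alpha\cdot\chi}$. The weight of $f$ takes the
value $-n-2$ on $\alpha^\vee$ and is non-negative on the other simple coroots.
By \eqref{weight} we get the first two assertions, and $\ord_Df=-n-2$. Since
$\cP(s_\alpha\cdot\chi)$ is empty, $D$ is the only pole of $f$.

In the fraction field of $R$, write $f=x^{-n-2}w$, where $x=x_D$ and $w$ is a
Laurent monomial in the other $x_{D'}$. Put $y=F_\alpha x$. Then
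$F_\alpha w=F_\alpha y=0$. The section $y$ does not vanish identically on $D$,
and it is a $B$-eigenvector modulo $x$. So the simple polar part
$$\eta_\alpha=\pp_D\Big(\frac{w}{x\,y^{n+1}}\Big)$$
is a $B$-eigenvector of weight $s_\alpha\cdot\chi+(n+1)\alpha=\chi$. A direct
computation gives
$$F_\alpha^{n+1}\eta_\alpha=(-1)^{n+1}(n+1)!\,\pp(f).$$

Let $\beta\neq\alpha$. Inside the Verma module of highest weight $\chi$, the
Verma submodule of highest weight $s_\alpha\cdot(s_\beta\cdot\chi)$ is contained
in the one of highest weight $s_\alpha\cdot\chi$ \cite[Chapter 4]{Hu08}. This
gives an identity
$$F_\alpha^{r}F_\beta^{n_\beta+1}=\Theta F_\alpha^{n+1},\qquad
r=\scal{s_\beta\cdot\chi,\alpha^\vee}+1,$$
in the enveloping algebra, where $\Theta f$ is either zero or an eigensection of
weight $s_\alpha\cdot\chi-(n_\beta+1)s_\alpha(\beta)$. The operator $F_\alpha$
is injective on $Q_D$ by Lemma \ref{operator}. It thus suffices to prove
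$\Theta f=0$.

If $\beta$ is orthogonal to $\alpha$, then $\Theta=F_\beta^{n_\beta+1}$ and we
conclude by Lemma \ref{operator}. Otherwise, suppose $\Theta f\neq0$. The
enveloping algebra does not decrease the order along a $G$-stable divisor $E$,
so $\scal{\rho(E),s_\alpha(\beta)}\leq0$. The vectors $\rho(E)$ generate the
cone $\cV$, which contains $\alpha^\vee|_M$. Hence
$\scal{s_\alpha(\beta),\alpha^\vee}\leq0$. But this number equals
$-\scal{\beta,\alpha^\vee}>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
Take a locally constant function $(c_D)$ on $\Gamma(\chi)$ and scalars
$t_\alpha$. Consider the vector
$$\eta=\sum_{D\in\cP(\chi)}c_D\pp_D(f_\chi)+
\sum_{\alpha\in S(\chi)}t_\alpha\eta_\alpha,$$
on which $B$ acts by $\chi$, and its class $[\eta]\in H^1(Y^1,\cL)$. By
\eqref{singular}, the operator $F_\beta^{n_\beta+1}$ kills the first sum if
$\beta$ is not active. If $\beta$ is active, it sends this sum to a multiple of
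$\pp(f_{s_\beta\cdot\chi})$, because $c_D$ is constant on
$\cP(s_\beta\cdot\chi)$. Together with Lemma \ref{bott}, this gives
$$F_\beta^{n_\beta+1}[\eta]=0\qquad\text{for all }\beta\in S.$$

We claim that $[\eta]$ extends to $Y$. Let $C$ be a component of
$Y\setminus Y^1$ of codimension two, with generic point $\xi$. If $C$ is not
$G$-stable, some $F_\beta$ is not tangent to it. The order filtration of
$H^2_\xi(\cL)$ has graded pieces $\cL\otimes\det N_C\otimes S^kN_C$ at $\xi$,
and $F_\beta$ maps each of them injectively to the next. So $F_\beta$ is
injective on $H^2_\xi(\cL)$, and the image of $[\eta]$ there is zero. If $C$ is
$G$-stable, it lies in two $G$-stable divisors and in no color. By the
definition of $\Gamma(\chi)$, the vector $\eta$ is then the polar part of a
multiple of $f_\chi$ near $\xi$, and its image is again zero. The claim follows
from Lemma \ref{hartogs}.

Assume now that $[\eta]=0$. Then $\eta$ is a $U$-invariant vector of weight
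$\chi$ in $H^0(Y^0,\cL)/H^0(Y,\cL)$. The obstruction to lifting it to a
$U$-invariant vector lies in $H^1(\operatorname{Lie}U,H^0(Y,\cL))$. By Kostant's
theorem \cite{Ko61}, the weights of this space have the form $s_\beta\cdot\mu$
with $\mu$ dominant, so none is dominant. Hence $\eta$ is a multiple of
$\pp(f_\chi)$. This means that $(c_D)$ is constant and that all $t_\alpha$ are
zero.

We have found $a(\chi)+b(\chi)$ independent highest weight vectors of weight
$\chi$ in $H^1(Y,\cL)$. Proposition \ref{upper} completes the proof.
\end{proof}

\subsection{Normal bundles of the boundary components}\label{normal}

We return to a quasi-regular variety $X$, and use the following facts from
\cite[Section 1]{PP10}. The cones of its fan are simplicial and contained in
$\cV$. A component $Z$ of $\partial X$ which is not a divisor lies in exactly
one color $D_Z$, and these are the only colors containing a $G$-orbit. The
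components of $\partial X$ meet transversally. Blowing up $Z$ gives a
quasi-regular variety whose fan has the same cones, with the color $D_Z$
removed.

By transversality $T_X/S_X$ is the direct sum of the normal bundles $N_Z$. So
Theorem \ref{PP} yields
\begin{equation}\label{sum}
H^i(X,T_X)\simeq\bigoplus_ZH^i(Z,N_Z)\qquad\text{for }i\geq1.
\end{equation}
Fix a component $Z$, of codimension $c$, and blow up all the others in turn. The
strict transform of $Z$ is obtained from $Z$ by blow-ups with smooth centres,
and its normal bundle is the pull-back of $N_Z$. Neither $H^1(Z,N_Z)$ nor the
data of Definition \ref{ab} change. \emph{For the rest of this section we
therefore assume that the other components are divisors.} We put $D=D_Z$ if
$c\geq2$ and $D=Z$ if $c=1$. This is the only $B$-stable prime divisor
containing $Z$.

\begin{lem}\label{restriction}
The variety $Z$ is regular, with weight lattice $M\cap\rho(Z)^\perp$ and
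spherical roots $\Sigma_Z$. There is a bijection $A\mapsto\overline A$ from
$\cA_Z$ to $\cA(Z)$, compatible with the sets $\cD(\beta)$ for
$\beta\in S\cap\Sigma_Z$. For a $B$-stable prime divisor $A'\neq D$ of $X$, the
order of $x_{A'}|_Z$ along $\overline A$ is $1$ if $A'=A$ and $0$ otherwise.
\end{lem}

\begin{proof}
By Luna--Vust theory \cite{Kn91}, each color of $Z$ lies in a color of $X$ which
does not contain $Z$. So it contains no $G$-orbit, and $Z$ is regular. Its
lattice is $M\cap\rho(Z)^\perp$ and its fan is the star of $\rho(Z)$. Its
valuation cone is thus the image of $\cV$, which gives the spherical roots. For
a $G$-stable $A$ we put $\overline A=A\cap Z$, and the assertion on orders
follows from transversality.

Let $\beta\in S\cap\Sigma_Z$ and $\cD(\beta)=\{A^+,A^-\}$. Apply \eqref{weight}
to $x_{A'}$, first on $X$ and then on $Z$. We find that the orders of
$x_{A'}|_Z$ along the two colors of $Z$ moved by $\beta$ add up to $1$ if
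$A'=A^\pm$, and to $0$ otherwise. Each of these two colors lies in some $A'$. So
one lies in $A^+$ and the other in $A^-$, with the stated orders.

Finally, suppose that two colors of $Z$, moved respectively by $\beta$ and
$\beta'$ in $S\cap\Sigma_Z$, lie in the same color $A$ of $X$. Their vectors are
both the restriction of $\rho(A)$, so both take the value $1$ on $\beta$. Hence
both are moved by $\beta$, and they coincide.
\end{proof}

\begin{lem}\label{frame}
Assume $c\geq2$.

(i) The color $D$ is moved by a unique simple root $\alpha_Z$, and
$\rho(D)=\rho(Z)=\alpha_Z^\vee|_M$. The component of $S^p\cup\{\alpha_Z\}$
containing $\alpha_Z$ defines a subgroup $K\simeq\SL(c)$ or $\Sp(c)$ of $G$, of
which $\alpha_Z$ is the first simple root.

(ii) There is an eigensection $\nu$ of $N_Z(-D)$ whose weight is $\theta_Z$
minus the weight of $x_D$, and an eigensection $\delta$ of $(\det N_Z^*)(cD)$,
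both of order zero along every element of $\cA(Z)$.
\end{lem}

\begin{proof}
Let $X_0\simeq P^u\times W$ be the complement of the colors other than $D$. The
simple roots of the Levi subgroup $L$ form the set
$I=\{\alpha\mid\cD(\alpha)\subset\{D\}\}$. Since $Z\cap X_0$ is the complement
of the colors of $Z$, the variety $Z\cap W$ is toric and $[L,L]$ acts trivially
on it. Near $Z\cap W$, the variety $W$ is covered by smooth affine spherical
$L$-varieties with closed orbit in $Z$. By Luna's slice theorem \cite{Lu73},
these are equivariantly isomorphic to the total space of $N_Z$ over the
corresponding open subsets of $Z\cap W$.

The fibre of $N_Z$ at a general point $z\in Z\cap W$ is therefore a spherical
module under $L_z\supset[L,L]$, and its rank is one. Its algebra of
$(U\cap L)$-invariant polynomials contains a linear form, so it is generated by
this form. All symmetric powers of the fibre are thus simple. It follows that
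$[L,L]$ is transitive on its projective space, and acts through the standard
representation of a simple factor $K=\SL(c)$ or $\Sp(c)$. In each chart,
$D\cap W$ is the bundle of $(B\cap K)$-stable hyperplanes. So an eigenfunction
has the same order along $D$ as along $Z$, and this order takes the value $1$.
This proves (i).

The differential of $x_D$ along $Z$ is an eigensection $\varphi$ of $N_Z^*(D)$
without zeros on $Z\cap X_0$. Over $Z\cap W$, the Lie algebra of $K$ acts on the
fibres of $N_Z$. Let $\varepsilon$ be the endomorphism given by a root vector of
weight $\theta_Z$. Choose $u_1,\dots,u_c$ in the enveloping algebra of $K$,
homogeneous for $T$, such that the $u_i\varphi$ form a basis of each fibre, and
put $\delta=u_1\varphi\wedge\dots\wedge u_c\varphi$. Extend $\varepsilon$ and
$\delta$ to $P^u$-invariant sections over $Z\cap X_0$. They are eigensections
without zeros there. The endomorphism $\varepsilon$ has weight $\theta_Z$, rank
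one and the same kernel as $\varphi$. Hence $\varepsilon=\nu\otimes\varphi$,
with $\nu$ of the required weight and without zeros on $Z\cap X_0$. This settles
the orders along the $G$-stable divisors.

Let $\beta\in S\cap\Sigma_Z$. As a weight of $Z$, it is orthogonal to $I$. So
the subgroup $G_\beta\simeq\SL(2)$ commutes with $K$. It also fixes $x_D$ and
$\varphi$. Let $z\in Z\cap W$, let $g\in G_\beta$ be close to the identity, and
write $gz=pz'$ with $p\in P^u$ and $z'\in Z\cap W$. The group $K$ fixes $gz$ and
$z'$, so it commutes with $p$. Hence $\varepsilon$ and $\delta$ are given at
$gz$ by the same formulas as at $z$, in terms of $\varphi$ and of the action of
$K$ on the fibre. In other words $\varepsilon(gz)=g\varepsilon(z)$ and
$\delta(gz)=g\delta(z)$.

Thus the Lie algebra of $G_\beta$ sends $\varepsilon$ and $\delta$ to sections
vanishing on $Z\cap W$. In particular their weights are orthogonal to $\beta$.
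Then $F_\beta\varepsilon$ and $F_\beta\delta$ are $U$-invariant, so they vanish
identically. We also get $F_\beta\nu=0$. By Lemma \ref{operator}(i), $\nu$ and
$\delta$ have order zero along the colors of $Z$ moved by $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{sum}, we have to compute $H^1(Z,N_Z)$. If $c=1$, then $N_Z(-D)$ is
trivial and we put $\nu=1$. Let $m\in M$ satisfy $\scal{\rho(Z),m}=-1$. The
section $f_mx_D$ has order zero along $D$, so it can be restricted to $Z$. Then
$$\xi_m=\nu\cdot(f_mx_D)|_Z$$
is an eigensection of $N_Z$ of weight $\theta_Z+m$. By Lemmas \ref{restriction}
and \ref{frame}, its order along $\overline A$ is $\scal{\rho(A),m}$, for all
$A\in\cA_Z$.

Let $p:Y\to Z$ be the bundle of hyperplanes in $N_Z$ and let $\cL=\cO_Y(1)$, so
that $H^1(Y,\cL)=H^1(Z,N_Z)$. If $c=1$, then $Y=Z$. If $c\geq2$, the part of $Y$
over $Z\cap X_0$ is $P^u\times(Z\cap W)\times\Pbb^{c-1}$, and $K$ is transitive
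on the last factor. So $Y$ is spherical, and its eigenfunctions and $G$-orbits
are pulled back from $Z$. Its colors are the preimages of those of $Z$, together
with a relative hyperplane. Hence $Y$ is regular, with the same lattice, fan and
spherical roots as $Z$, and $\cA(Y)$ consists of the divisors
$p^{-1}(\overline A)$.

The $\xi_m$ define eigensections of $\cL$, with the same weights and orders. So
for $(Y,\cL)$ we have $\Lambda=\Lambda_Z$, $\cP(\lambda)=\cP_Z(\lambda)$ and
$\Gamma(\chi)=\Gamma_Z(\chi)$. Thus $a(\chi)=a_Z(\chi)$ and
$b(\chi)=b_Z(\chi)$, and Theorem \ref{line} gives the result.
\end{proof}

\section{Applications to local rigidity}

\subsection{Proof of Theorem \ref{fano}}

We need the description of the anticanonical divisor of a spherical variety
\cite{Br97}, \cite{Lu97}. Let $\kappa$ be the sum of the positive roots which
are not combinations of $S^p$. The anticanonical bundle has a regular
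eigensection of weight $\kappa$, vanishing to order one along each $G$-stable
divisor and each color of type $a$. On a quasi-regular variety, its order along
$D_Z$ is $\scal{\kappa,\alpha_Z^\vee}$, which is the codimension of $Z$ by Lemma
\ref{frame}(i).

Let $X$ be Fano and quasi-regular, and let $Z$ be a boundary component of
codimension $c$. If $c=1$, then $N_Z\otimes K_Z^{-1}$ is ample and
$H^1(Z,N_Z)=0$ by Kodaira vanishing. So assume $c\geq2$. Denote by $Z_j$ the
other components meeting $Z$, by $c_j$ their codimensions, and write
$\theta=\theta_Z$ and $I=S^p\cup\{\alpha_Z\}$.

\begin{lem}
For every dominant weight $\chi$ we have $a_Z(\chi)=0$.
\end{lem}

\begin{proof}
Let $\chi=\theta+m\in\Lambda_Z$ be dominant. If $c_j\geq2$, then
$\alpha_{Z_j}\notin I$, so $\scal{\theta,\alpha_{Z_j}^\vee}\leq0$ and
$$\scal{\rho(Z_j),m}=\scal{\chi-\theta,\alpha_{Z_j}^\vee}\geq0.$$
Thus $Z_j\notin\cP_Z(\chi)$. Since $\rho(Z_j)\in\cV$, we also have
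$Z_j\notin\cP_Z(s_\beta\cdot\chi)$ for $\beta\in S\cap\Sigma_Z$.

Let $\widetilde Z$ be the strict transform of $Z$ considered in Section
\ref{normal}. Let $E_j$ be its $G$-stable divisors and $\Delta$ the sum of its
colors not of type $a$. For $r\gg0$ consider the line bundle
$$\cL=\cO(D)|_{\widetilde Z}\otimes
\cO\Big(\sum_j(\lceil c_j/c\rceil-1)E_j+r\Delta\Big).$$
It has an eigensection given by $f_mx_D$. Along $\cA(\widetilde Z)$ its orders
are those of $\xi_m$, except that they may be larger along the $E_j$ with
$c_j\geq2$. Along $\Delta$ they are positive. By \eqref{weight} its weight is
dominant, and agrees with $\chi$ on $\beta^\vee$ for $\beta\in S\cap\Sigma_Z$.
By the first paragraph, its graph is $\Gamma_Z(\chi)$. So Theorem \ref{line}
gives $\dim H^1(\widetilde Z,\cL)\geq a_Z(\chi)$.

Let $H$ be the pull-back of $-K_X$ to $\widetilde Z$; it is nef and big. The
section $\delta$ of Lemma \ref{frame} and the adjunction formula show that,
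modulo divisors supported on $\Delta$,
$$cD|_{\widetilde Z}\sim\det N_{\widetilde Z}\sim
K_{\widetilde Z}+H-\sum_j(c_j-1)E_j.$$
Now $-K_{\widetilde Z}$ is the sum of the $E_j$ and of a non-negative
combination of colors. We obtain
$$\cL-K_{\widetilde Z}\sim_\Qbb\frac1cH+
\sum_j\Big(\Big\lceil\frac{c_j}c\Big\rceil-\frac{c_j}c\Big)E_j+\Delta',$$
where $\Delta'$ is a non-negative combination of colors for $r\gg0$. The colors
of a regular variety are base point free, as they contain no orbit. The
$E_j$ have normal crossings, so $H^1(\widetilde Z,\cL)=0$ by the
Kawamata--Viehweg theorem.
\end{proof}

\begin{lem}
If $\alpha$ is counted by $b_Z(\chi)$, then $\scal{\theta,\alpha^\vee}\leq-2$.
\end{lem}

\begin{proof}
Write $\lambda=s_\alpha\cdot\chi=\theta+m$. The weight $m$ takes the value $-1$
on $\alpha_Z^\vee$ and is orthogonal to $S^p$. So, among the coroots of $I$, the
weight $\lambda$ takes the value $1$ on a single one, say $\gamma^\vee$, and
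vanishes on the others. Here $\gamma$ is the last simple root of $K$ if
$K=\SL(c)$, and $\gamma=\alpha_Z$ if $K=\Sp(c)$. As
$\scal{\lambda,\alpha^\vee}\leq-2$, we have $\alpha\notin I$. As
$\chi=\lambda+(\scal{\chi,\alpha^\vee}+1)\alpha$ is dominant, $\alpha$ is
orthogonal to $I\setminus\{\gamma\}$.

The coroot $\alpha^\vee$ defines a point of the valuation cone of $Z$. So there
is a maximal cone of the fan, with generators $\rho(Z)$ and $\rho(Z_j)$ for
$j\in J$, such that
$$\alpha^\vee|_M=t\rho(Z)+\sum_{j\in J}t_j\rho(Z_j),\qquad t_j\geq0.$$
These generators form a basis of $N$, so the coefficients are integers. Since
$\cP_Z(\lambda)$ is empty, $\scal{m,\alpha^\vee}\geq-t$. If $t\leq0$, then
$\scal{\theta,\alpha^\vee}\leq\scal{\lambda,\alpha^\vee}\leq-2$ and we are done.

Assume $t\geq1$, and let $C$ be the closed orbit of this cone. Then $\alpha$ is
none of the $\alpha_{Z_j}$ with $j\in J$, so it moves a color not containing
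$C$. By \eqref{weight}, it moves a color of $C$. Define $m_0\in M$ by
$\scal{\rho(Z),m_0}=-c$ and $\scal{\rho(Z_j),m_0}=-c_j$ for $j\in J$. The
anticanonical eigensection of weight $\kappa+m_0$ restricts to an eigensection
on the flag variety $C$. Since $-K_X$ is ample, we get
$$0<\scal{\kappa+m_0,\alpha^\vee}=\scal{\kappa,\alpha^\vee}-tc-\sum t_jc_j .$$
Hence $\scal{\kappa,\alpha^\vee}>c\geq2$, and $\alpha$ is not orthogonal to
$S^p$. Thus $\gamma\in S^p$, so that $K=\SL(c)$ with $c\geq3$. Put
$e=-\scal{\gamma,\alpha^\vee}=-\scal{\theta,\alpha^\vee}$. Then
$\scal{\kappa,\alpha^\vee}=2+e(c-2)$, which exceeds $c$ only if $e\geq2$.
\end{proof}

These two lemmas give the first assertion of Theorem \ref{fano}. The inequality
$\scal{\theta_Z,\alpha^\vee}\leq-2$ between positive roots cannot hold in a
simply laced group, so in that case $H^1(X,T_X)=0$ by Theorem \ref{main}. The
groups $H^i(X,T_X)$ with $i\geq2$ vanish on any Fano manifold, by the
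Akizuki--Nakano theorem.

\subsection{Actual deformations}

\begin{prop}\label{actual}
Let $X$ be a quasi-regular variety which is Fano or horospherical. Then $X$ is
locally rigid if and only if $a_Z(\chi)=b_Z(\chi)=0$ for all $Z$ and $\chi$.
\end{prop}

\begin{proof}
Assume that $H^1(Z,N_Z)\neq0$ for some $Z$. It suffices to find a deformation of
$X$ over a smooth base with non-zero Kodaira--Spencer map. Indeed, by the
Fischer--Grauert theorem, its fibres cannot all be isomorphic to $X$. If $X$ is
Fano, such a deformation exists because $H^2(X,T_X)=0$.

Let $X$ be horospherical. Its open orbit is a principal bundle over a flag
variety, under a torus with cocharacter lattice $N$, and this torus acts on $X$.
The one-parameter subgroup $\rho(Z)$ fixes $Z$ pointwise. It acts on $N_Z$ by a
single non-trivial character, since the general fibre is a simple module under
its stabiliser in $G$.

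Consider the deformations of $X$ together with all boundary components other
than $Z$. They are controlled by the sheaf $T'$ of vector fields tangent to
these components. We have $T'/S_X=N_Z$, hence $H^i(X,T')=H^i(Z,N_Z)$ for $i=1,2$
by Theorem \ref{PP}. The base of the versal deformation is defined by a map
$H^1(X,T')\to H^2(X,T')$ without constant or linear term, which can be chosen
$\Cbb^*$-equivariant \cite{Ri80}. Both spaces have the same non-zero weight, so
this map is zero. The base is therefore smooth, and its tangent space injects
into $H^1(X,T_X)$ by \eqref{sum}.
\end{proof}

For toric varieties this follows from the explicit families of \cite{IV12}. The
full deformation space may be singular even in that case \cite{IT18}.

\subsection{Examples}

\begin{ex}
If $G$ is a torus, then $S$ is empty. All $b_Z$ vanish and only the edges (E1)
occur. Theorem \ref{main} becomes a form of Ilten's formula \cite{Il11}, with
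graphs drawn on the link of each ray.
\end{ex}

\begin{ex}
Let $X=X^5$. Here $G$ is of type $G_2$, with $\alpha_1$ short,
$M=\Zbb(\varpi_2-\varpi_1)$, and $S^p=\Sigma=\emptyset$. There are two disjoint
boundary components, with $\theta_Z=\alpha_1$ and $\theta_Z=\alpha_2$. For the
first, $\Lambda_Z=\{\varpi_1\}$, which contributes nothing. For the second,
$\Lambda_Z=\{-\alpha_1\}=\{s_{\alpha_1}\cdot0\}$, so $b_Z(0)=1$. We recover the
equality $H^1(X,T_X)=\Cbb$ of \cite{PP10}. It shows that the hypothesis on $G$
in Theorem \ref{fano} is needed.
\end{ex}

\begin{ex}
This example, where the answer can be checked directly, shows the role of the
edges (E2). Let $p,q\geq2$ and let $X=\Pbb(\cO\oplus\cO(p,-q))$ over
$\Pbb^1\times\Pbb^1$. It is a regular variety under $\SL(2)\times\Cbb^*$, with
$\Sigma=S=\{\alpha\}$. Let $Z$ be the section with normal bundle $\cO(p,-q)$.
Then $\Sigma_Z=\{\alpha\}$, so $b_Z=0$. The set $\cA_Z$ consists of the two
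colors $D^\pm$ and the preimage $E$ of the diagonal.

The elements of $\Lambda_Z$ are indexed by $k\in\Zbb$. They take the values
$p-k$, $-q-k$ and $k$ on $\rho(D^+)$, $\rho(D^-)$ and $\rho(E)$, and the value
$p-q-2k$ on $\alpha^\vee$. For a dominant one, the graph has more than one
vertex exactly when $-q<k<0$, and its vertices are then $D^-$ and $E$. They are
joined by (E2) exactly when $k>p-q+1$. Writing $V_n$ for the simple
$\SL(2)$-module of dimension $n+1$, we find
$$H^1(Z,N_Z)=\bigoplus_{k=1-q}^{\min(-1,\,p-q+1)}V_{p-q-2k}.$$
This is the Clebsch--Gordan decomposition of $V_p\otimes V_{q-2}$, in agreement
with the K\"unneth formula.
\end{ex}

\end{document}
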